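\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bP}{\mathbb P}\newcommand{\bA}{\mathbb A}\newcommand{\bZ}{\mathbb Z}
\newcommand{\Fq}{\mathbb F_q}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cV}{\mathcal V}
\newcommand{\bH}{\mathbf H}\newcommand{\bR}{\mathbf R}
\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
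\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\sing}{sing}

\title[An explicit geometric Langlands correspondence]{An explicit geometric Langlands correspondence in the types $\tilde D_4$, $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uit de Bos showed that a pure irreducible rank 2 local system with unipotent monodromy on $\bP^1$ minus four points is its own Hecke eigensheaf. We prove this, in any characteristic and without purity, for every irreducible local system with unipotent monodromy on a punctured projective line whose moduli space of parabolic bundles is a curve. The new cases have ranks $n=3,4,6$. We then allow arbitrary tame eigenvalues, with no genericity assumption, and show that the eigensheaf is obtained from the local system by $n-1$ middle convolutions. In the unipotent case we also determine all cuspidal complexes and the matrices of the Hecke operators on cusp forms.
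\end{abstract}

\maketitle

\section{Introduction}

This article makes the tamely ramified geometric Langlands correspondence for $\mathrm{GL}_n$ on $\bP^1$ explicit in the four cases below. The ramification set $D$ carries weights $n_x\ge2$, and the table lists all solutions of $\sum_{x\in D}(1-1/n_x)=2$. We write $X$ for the coordinate and $X_x=(X-x)^{1/n_x}$.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&n&D&(n_x)&\xi&\eta\\\hline
\tilde D_4&2&0,1,t,\infty&2,2,2,2&X&X_0X_1X_t\\
\tilde E_6&3&0,1,\infty&3,3,3&X_0X_1&X\\
\tilde E_7&4&0,1,\infty&2,4,4&X_1^2&X_0X_1\\
\tilde E_8&6&0,1,\infty&2,3,6&X_1&X_0
\end{array}
\]
We determine (1) the Hecke operators on cusp forms, (2) the Hecke eigensheaves for unipotent monodromy, and (3) the eigensheaves for arbitrary tame eigenvalues, which is our main result. For the first row, (1) and the pure case of (2) are the two main theorems of uit de Bos \cite{B}.

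Let $\Bun=\bigsqcup_d\Bun^d$ classify rank $n$ bundles with, at each $x\in D$, a flag with $n_x$ steps of equal dimension. Let $\cM$ be the stack of parabolic torsion sheaves of length one. It contains $U=\bP^1\setminus D$ as an open substack. The generic modifications of one particular bundle define an open embedding $\alpha\colon\cM\to\Bun^{-1}$, and shifting the flag at $\infty$ defines an isomorphism $\Pi\colon\Bun^d\to\Bun^{d+1}$. As in \cite{B}, the Hecke operator $\bH$ takes complexes on $\Bun^d$ to complexes on $\Bun^{d+1}\times\cM$, so it includes the operators at the ramified points.

\begin{thm}\label{thm:A}
Over $\Fq$, the cusp forms on $\Bun^d$ form a space of dimension $q$. For $x\in\bP^1(\Fq)$, in the bases $\{F_z^{-2}\}_{z\in\Fq}$ and $\{F_y^{-1}\}_{y\in\Fq}$ of Section~\ref{sec:matrix},
\[
\bH_xF_z^{-2}=\sum_{y\in\Fq}\frac{N(x,y,z)-N(x,y,\infty)}{(q-1)^{2n-1}}\,F_y^{-1},
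\]
where $N$ is the count \eqref{eq:N}. For distinct $x,y,z\in U(\Fq)$, it is the number of triples $(A,B,C)$ of diagonal $n\times n$ matrices over $\Fq$ with
\[
\det(A+\xi B\Sigma^2+\eta C\Sigma^3)\in\Fq^*\cdot(X-x)(X-y)(X-z),
\]
where $\Sigma$ is the cyclic permutation matrix.
\end{thm}

For the geometric results, the base field $k$ is algebraically closed and the coefficients are $\Lambda=\overline{\mathbb Q}_\ell$, with $\ell$ invertible in $k$. Let $E$ have unipotent monodromy and index of rigidity $\mathrm{rig}(E)$ \cite{Ka}. The corresponding stack of parabolic bundles has dimension $1-\mathrm{rig}(E)/2$ modulo scalars. So $E$ can only be its own eigensheaf if $\mathrm{rig}(E)=0$. This condition is also sufficient.

\begin{thm}\label{thm:B}
Let $E$ be an irreducible local system of any rank on a punctured projective line, with non-trivial unipotent monodromy at each puncture and $\mathrm{rig}(E)=0$. Up to a M\"obius transformation, its rank, its punctures and the sizes of its Jordan blocks are $n$, $D$ and $(n_x)$ for one row of the table. Let $\cL(E)$ be the intermediate extension of $E[1]$ to $\cM$. Then
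\[
\Aut_E^d=(\Pi^{d+1}\alpha)_!\,\cL(E)
\]
is a simple cuspidal perverse sheaf, and $\bH\Aut_E^d\cong\Aut_E^{d+1}\boxtimes\cL(E)$. Conversely, every cuspidal complex on $\Bun^d$ is an iterated extension of shifts of such sheaves $\Aut_E^d$.
\end{thm}

For other eigenvalues the eigensheaf is twisted, and $E$ has to be transformed first. A system of \emph{exponents} is a family $\lambda=(\lambda_{x,i})_{x\in D,\,i\in\bZ/n_x}$ of characters of tame inertia with $\prod\lambda_{x,i}^{n/n_x}=1$. We call $(E,\lambda)$ \emph{balanced} if $E$ is a tame local system on $U$ which, at each $x\in D$, is a free module over
\[
\Lambda[g]\big/\textstyle\prod_i(g-\lambda_{x,i}(g)),
\]
where $g$ is a topological generator of tame inertia. The exponents may coincide. For $n=2,3$, every tame rank $n$ local system on $U$ with one Jordan block per eigenvalue at each puncture is balanced for suitable $\lambda$. The pair has a twisted intermediate extension $\cL(E,\lambda)$ to $\cM$.

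For $j\in\bZ/n$ put $\mu=\prod_x\lambda_{x,j}$, and let $\cN$ be the tame rank one local system on $U$ with monodromy $\lambda_{x,j}$ at each $x\ne\infty$. If $\mu=1$, let $\MC_j(E,\lambda)=(E,\lambda)$. Otherwise, with Katz's middle convolution $\mathrm{mc}_\mu$, let
\begin{equation}\label{eq:MC}
\MC_j(E,\lambda)=\big(\cN\otimes\mathrm{mc}_\mu(\cN^{-1}\otimes E),\,\lambda'\big),\qquad
\lambda'_{x,i}=\lambda_{x,i}\,\mu^{[i\not\equiv j]-2[x=\infty]}.
\end{equation}
A bracket is $1$ if its condition holds and $0$ otherwise.

\begin{thm}\label{thm:C}
Let $(E,\lambda)$ be balanced, with $E$ irreducible. Then $E$ has rank $n$. There are simple cuspidal twisted perverse sheaves $\Aut_E^d$ on $\Bun^d$, clean extensions from $\Pi^{d+1}\alpha(\cM)$, such that $\bH\Aut_E^d\cong\Aut_E^{d+1}\boxtimes\cL(E,\lambda)$ for all $d$ and
\[
\Aut_E^{-1}=\alpha_!\,\cL\big(\MC_1\MC_2\cdots\MC_{n-1}(E,\lambda)\big).
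\]
\end{thm}

For regular unipotent monodromy, eigensheaves were constructed by Drinfeld \cite{Dr} in rank 2 and by Heinloth \cite{He} in rank at most 3. For rank 2 connections with four poles and generic exponents, the correspondence is due to Arinkin \cite{Ar}, and \cite{AF} treats irregular poles. In rank 2 the operation $\MC_j$ is Okamoto's symmetry; see \cite[\S10]{LSS}. The rank 2 Hecke kernel goes back to Kontsevich \cite{Ko}, and related kernels are studied in \cite{KO}. Over $\mathbb C$, restrictions on the rank like ours are due to Kostov \cite{Kos}. Siemon \cite{Si} recently pointed out the lack of non-rigid examples with partial flags and a non-trivial, non-generic twisting. Theorem~\ref{thm:C} provides such examples for $n=4,6$. It does not cover his example of rank 3 with four punctures, nor any other local system of index zero that is not balanced. We do not treat reducible or wildly ramified eigenvalues.

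From \cite{B} we take the embedding $\alpha$, the idea of reading off the eigenvalue at a special bundle, and the use of a symmetry of the Hecke transform. Our symmetry comes from the mutations of Lenzing and Meltzer, which were applied to Hall algebras in \cite{BS}. In place of the decomposition theorem and the case-by-case study of modifications in \cite{B}, we use an inequality for Euler characteristics and a maximum principle.

\subsection{Overview}
Section~\ref{sec:objects} introduces the stacks and operators. Section~\ref{sec:chart} identifies $\cM$ with the semistable locus, and Section~\ref{sec:cusp} treats the cusp conditions. Section~\ref{sec:matrix} proves Theorem~\ref{thm:A} and is not used afterwards. Sections~\ref{sec:local} and~\ref{sec:standard} construct the eigensheaves, and Section~\ref{sec:structure} determines the shape of their Hecke transforms. Theorems~\ref{thm:C} and~\ref{thm:B} are proved in Sections~\ref{sec:hecke} and~\ref{sec:unip}.

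\section{The geometric objects}\label{sec:objects}

\subsection{Parabolic sheaves}
A parabolic sheaf is a coherent sheaf on the weighted projective line $\mathbb X$ with weights $n_x$ \cite{GL}. Let $\vec x$ be the divisor with $n_x\vec x=x$. A parabolic sheaf $\cF$ is described by the direct images $\cF^x_i$ of the $\cF(i\vec x)$ on $\bP^1$ and the maps $u_{x,i}\colon\cF^x_{i-1}\to\cF^x_i$. Let $S_{x,i}$ be the simple sheaf at $x$ in position $i\in\bZ/n_x$. We omit $x$ from the notation when $x=\infty$ or $x$ is fixed.

Degrees are normalized by $\deg\cO(\vec x)=n/n_x$, so the pullback $\cO(1)$ has degree $n$. The canonical bundle $\omega=\cO(-2)\otimes\cO(\sum(n_x-1)\vec x)$ has degree $0$ and order $n$. Parabolic sheaves form a hereditary category with Serre duality $\Ext^1(\cF,\cG)^*=\Hom(\cG,\cF\otimes\omega)$. We write $\langle\ ,\ \rangle$ for the Euler form and put
\[
\Pi\cF=\cF(\vec\infty),\qquad P=\bigoplus_{j\in\bZ/n}\omega^j,\qquad k_y=\cO/\cO(-y)\quad(y\in\bP^1).
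\]
The class $\delta=[k_y]\in K_0(\mathbb X)$ does not depend on $y$.

\subsection{Moduli stacks}
The stack $\Bun^d$ classifies bundles of class $[P]+d\delta$, and $\cM$ classifies sheaves of class $\delta$. We rigidify by the scalar automorphisms, so both stacks are smooth and connected of dimension one. For $m=n_x$, the maps $u_i$ identify a neighbourhood of the fibre of $\Supp\colon\cM\to\bP^1$ over $x$ with an open substack of $[\bA^m/\Gm^{m-1}]$. In this \emph{chart at $x$}, the support map is $f=\prod u_i$. The number $b(T)$ of indecomposable summands of a sheaf $T$ over $x$ is the number of vanishing coordinates.

A \emph{line} in $\cM$ is an affine line in such a chart on which $u_i=0$, a second coordinate $u_{i'}$ varies, and the others are fixed. It is the space $\Ext^1(Q,T')$, where $T'$ and $Q$ live on the two arcs of $\bZ/m$ cut out by these two arrows.

For a line bundle $L$, the section $\sigma_L\colon\bP^1\to\cM$, $y\mapsto L/L(-y)$, is an open embedding. In particular, invertible functions on $\cM$ are constant. By Section~\ref{sec:chart} the same holds on $\Bun^d$. We write $\sigma_j=\sigma_{\omega^j}$. Then $\sigma_j(x)$ is the point where $u_{x,j}$ alone vanishes.

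\subsection{Twisted sheaves}
Let $\Gamma$ be the group of Kummer sheaves on $\Gm$, that is, of characters of tame inertia. Let $K^0\subset K_0(\mathbb X)$ consist of the classes of rank and degree zero. The line bundles $d_a=\det\RHom(a,-)$, for $a\in K^0$, define a torus torsor over each of our stacks. An element $\theta\in K^0\otimes\Gamma$ is a character sheaf on this torus, and a \emph{$\theta$-twisted complex} is a $\theta$-equivariant constructible complex on the torsor. A local trivialization makes it an ordinary complex, and a change of trivialization tensors it with Kummer sheaves.

For $a_{x,i}=-[S_{x,i-1}]$, the determinant line is $\det(\cE^x_i/\cE^x_{i-1})$ on $\Bun$. On $\cM$ it is the line of which $u_{x,i}$ is a section. Every twisting has the form $\theta_\lambda=\sum a_{x,i}\otimes\lambda_{x,i}$ for some exponents $\lambda$, and the $u_{x,i}$ trivialize $\theta_\lambda$ over $U$. For a local system $V$ on a dense open subset of $U$, let $\cL(V,\lambda)$ be the $\theta_\lambda$-twisted intermediate extension of $V[1]$. Our signs are such that in the chart at $x$ it is the intermediate extension of $f^*V\otimes\bigotimes_iu_i^*\lambda_{x,i}^{-1}$. Where $u_i$ alone vanishes, its stalk is $V^{x,i}[1]$, with $V^{x,i}$ the $\lambda_{x,i}$-eigenspace of inertia.

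\subsection{Hecke operators and intertwining operators}
Let $\cH$ classify exact sequences $0\to\cE'\to\cE\to T\to0$ with $\cE',\cE\in\Bun$ and $T\in\cM$. Let $p$ send such a sequence to $(\cE,T)$ and let $h$ send it to $\cE'$. We put $\bH=p_!h^*[n]$. Since $d_a(\cE)=d_a(\cE')\otimes d_a(T)$, the functor $\bH$ turns the twisting $\theta$ into $(\theta,-\theta)$. For a geometric point $T$ of $\cM$, let $\bH_TF$ be the restriction of $\bH F[-1]$ to $\Bun\times\{T\}$. Let $\bH'_T$ be the transposed operator, from $\cE$ to $\cE'$.

For $i\in\bZ/n$, forgetting the step $\cE_i$ at $\infty$ is a $\bP^1$-fibration $\pi_i$ of $\Bun^d$. On the stack of pairs of distinct points in a fibre of $\pi_i$, we have $\mathrm{pr}_1^*d_a\cong\mathrm{pr}_2^*d_{w_ia}$, uniquely up to scalars. Here $w_i$ exchanges $[S_{i-1}]$ and $[S_i]$, that is,
\begin{equation}\label{eq:w}
w_i(a)=a-\langle a,S_i\rangle\big([S_i]-[S_i\otimes\omega^{-1}]\big).
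\end{equation}
The operator $\bR_i=\mathrm{pr}_{2!}\mathrm{pr}_1^*[1]$ turns $\theta$ into $w_i\theta$. It has the following standard properties.
\begin{itemize}
\item Suppose $\theta$ is non-trivial on the fibres of $\pi_i$. The kernel then extends cleanly over the diagonal, and $\mathrm{pr}_2$ is affine. So $\bR_i$ is perverse exact and commutes with duality. Also $\bR_i^2\cong\mathrm{id}$, because a non-trivial Kummer sheaf on $\Gm$ has no cohomology.
\item Suppose $\theta$ is trivial on the fibres. There is a triangle $\bR_iF[-1]\to\pi_i^*\pi_{i!}F\to F$, so $\pi_{i!}F=0$ implies $\bR_iF\cong F$.
\end{itemize}
By base change, Hecke operators away from $\infty$ commute with $\bR_i$ and $\pi_{i!}$.

\begin{lemma}\label{lem:infty}
Let $T$ be supported at $\infty$. Then $\bH_TF$ and $\bH'_TF$ are obtained from $F$ by applying $\Pi_!^{\pm1}$ and some of the $\bR_i$, and tensoring with a twisted complex with lisse cohomology. If $u_a$ alone vanishes on $T$, then
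\[
\bH'_T\cong\bR_{a+n-1}\cdots\bR_{a+1}\Pi_!^{-1},\qquad\bH_T\cong\Pi_!\bR_{a+1}\cdots\bR_{a+n-1}.
\]
\end{lemma}
\begin{proof}
The map $u_i$ vanishes on $\cE/\cE'$ exactly when $\cE'_i=\cE_{i-1}=(\Pi^{-1}\cE)_i$. Choose $a$ with $u_a=0$ on $T$. Starting from $\Pi^{-1}\cE$, change in increasing order the steps $i$ with $a<i<a+n$ and $u_i\neq0$. When step $i$ is changed, its neighbours are $\cE'_{i-1}$ and $\cE_i$. So we obtain each $\cE'$ with $\cE/\cE'\cong T$ exactly once.

The fibre of $\cH$ over $T$ is a torsor over this composite correspondence under the torus $\Aut(T)/\Gm$. The correspondence is an iterated $\bA^1$-bundle over its target, and such bundles have no new line bundles or invertible functions. Hence the torsor descends to a torsor $\tau$ over the target. So does the rank one twisted local system $\mathcal C$ by which the two identifications of twistings differ. The projection formula gives the factor $\tau_!\mathcal C$, which has lisse cohomology because $\mathcal C$ is locally an external product. If $u_a$ alone vanishes, the torus is trivial and the transpositions $w_i$ undo the cyclic shift, so $\mathcal C$ is constant.
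\end{proof}

\section{Identifying $\cM$ with the semistable locus}\label{sec:chart}

We use the following theorem of Lenzing and Meltzer \cite{LM1,LM2,Me}. Torsion sheaves count as semistable of slope $\infty$.

\begin{thm}
The functor $\Phi\cF=\mathrm{Cone}\big(\bigoplus_j\RHom(\omega^j,\cF)\otimes\omega^j\to\cF\big)$ is an autoequivalence of $D^b(\mathbb X)$, and $\Phi\Pi\Phi\cong\Pi\Phi\Pi$. The semistable sheaves of slope $s$ are carried onto those of slope $s/(1-s)$ by $\Phi$ if $s\le1$, and by $\Phi[-1]$ if $1<s\le\infty$.
\end{thm}

The functor $\Phi$ is given by a kernel, so it acts on families and transports twisted complexes. It commutes with $\otimes\,\omega$, fixes $[P]$ and sends $\delta$ to $\delta-[P]$. Hence $\alpha=\Phi[-1]$ identifies $\cM$ with the semistable locus of $\Bun^{-1}$. Concretely, $\alpha(T)$ is the kernel of any map $P\to T$ whose $n$ components are all non-zero. For $n=2$ this is the embedding of \cite{B}, up to a twist by $\cO(2)$.

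We also use the charts $c_d=\Pi^{d+1}\alpha\Pi$ of the semistable loci of the $\Bun^d$, and we write $c=c_{-1}$ and $\rho=\Phi\Pi$. Thus
\begin{equation}\label{eq:rho}
c=\rho[-1],\qquad\rho\alpha\cong c_0,\qquad\rho(\omega^j)=\Pi\omega^j/\omega^j=S_{j-1}.
\end{equation}
The functor $\rho$ maps the semistable locus of $\Bun^{-1}$ to that of $\Bun^0$, and the latter to $\cM$. Since $\Pi$ permutes the $\pi_i$, statements about $\Bun^{-1}$ transfer to every $\Bun^d$.

\begin{lemma}\label{lem:fibres}
A fibre of $\pi_{j-1}$ that meets $c(\cM)$ is either $c\sigma_j(\bP^1)$, or the union of a line in $\cM$ and one unstable point.
\end{lemma}
\begin{proof}
Put $L=\omega^j$ and $S=S_{j-1}=c(L[1])$. Let $\cE=c(T)$, and let $\cE^+$ be obtained by replacing $\cE_{j-1}$ with $\cE_j$. The fibre consists of the kernels of the non-zero elements of the plane $\Hom(\cE^+,S)$. The non-split extension $\cE^+$ of $S$ by $\cE$ corresponds to a non-zero map $L\to T$. Let $L'$, $T'$ and $Q$ be its kernel, image and cokernel. Then $\cE^+=c(L'[1]\oplus Q)$, so
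\[
\Hom(\cE^+,S)=\Hom(L',L)\oplus\Ext^1(Q,L).
\]
If $Q=0$, then $L'\cong L(-1)$ and we get $\sigma_j$. Otherwise both summands have dimension one. The kernel of $(0,e)$ has the summand $c(L'[1])$ and is unstable. The kernel of $(1,e)$ corresponds to the extension of $Q$ by $T'$ given by the image of $e$ under the surjection $\Ext^1(Q,L)\to\Ext^1(Q,T')$.
\end{proof}

\section{Cusp conditions}\label{sec:cusp}

A twisted complex $F$ on $\Bun^d$ is \emph{cuspidal} if $R\Gamma_c(\Ext^1(\cB,\cA),F)=0$ for all non-zero bundles $\cA,\cB$ with $[\cA]+[\cB]=[P]+d\delta$. This makes sense because twistings are trivial on affine spaces.

\begin{lemma}\label{lem:cusp}
Let $F$ be cuspidal on $\Bun^{-1}$.
\begin{enumerate}
\item Both $F$ and its Verdier dual vanish on the unstable locus.
\item The complex $c^*F$ has no compactly supported cohomology on any line.
\item If $F$ is untwisted and $\deg L=1$, then $R\Gamma(\bP^1,\sigma_L^*c^*F)=0$.
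\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\deg\omega=0$, the Harder--Narasimhan filtration writes an unstable bundle as $\cA\oplus\cB$ with $\Hom(\cA,\cB)=\Ext^1(\cB,\cA)=0$. So $F$ vanishes there. Over the stack of pairs with these two vanishings, the spaces $\Ext^1(\cA,\cB)$ form a vector bundle. It maps smoothly to $\Bun^{-1}$, as the obstruction space is $\Ext^1(\cB,\cA)$. The pullback of $F$ is monodromic. By the contraction principle \cite[\S6]{Ve}, its $!$-restriction to the zero section is its $!$-direct image to the base, which is zero by cuspidality.

(2) This is the cusp condition for $\cA=c(T')$ and $\cB=c(Q)$.

(3) Both $\cA=c(L)$ and $\cB=c(L(-1)[1])$ are bundles, and $\Ext^1(\cB,\cA)=\Hom(L(-1),L)$. The split extension is unstable, and $s\ne0$ gives $c(\coker s)$. So the pullback of $\sigma_L^*c^*F$ to $\bA^2\setminus0$ has no compactly supported cohomology. By the Gysin sequence, the bounded complex $R\Gamma(\bP^1,\sigma_L^*c^*F)$ is isomorphic to its shift by 2, hence zero.
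\end{proof}

The \emph{orbit} of $F$ is the set of all complexes $\bR_{i_1}\cdots\bR_{i_e}F$ with $e\ge0$.

\begin{defin}
A complex is \emph{admissible} if the members $F'$ of its orbit satisfy the following conditions.
\begin{enumerate}
\item They all vanish outside one quasi-compact open substack.
\item The total dimensions of their generic stalks are bounded.
\item Whenever the twisting of $F'$ is trivial on the fibres of $\pi_i$, we have $\pi_{i!}F'=0$.
\end{enumerate}
\end{defin}

On such an orbit every $\bR_i$ is an involution. The next proof moves constant terms by intertwining operators, much as Eisenstein series are moved in \cite{NY}.

\begin{prop}\label{prop:slide}
An admissible complex is cuspidal, and its dual is admissible.
\end{prop}
\begin{proof}
Let $\cA,\cB$ be as above. At each step of the chain at $\infty$, exactly one of them jumps. So there is an $i$ with $\cA_{i-1}=\cA_i\ne\cA_{i+1}$. Define $\cA',\cB'$ by changing step $i$ to $\cA'_i=\cA_{i+1}$ and $\cB'_i=\cB_{i-1}$. An extension $\cE$ of $\cB'$ by $\cA'$ has $\cE_i=\cE_{i-1}+\cA_{i+1}$. Any other choice of $\cE_i$ gives an extension of $\cB$ by $\cA$, and every extension of $\cB$ by $\cA$ arises uniquely in this way. Hence, up to a shift,
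\[
R\Gamma_c(\Ext^1(\cB,\cA),F)\cong R\Gamma_c(\Ext^1(\cB',\cA'),\bR_iF).
\]
We have $\deg\cA'=\deg\cA+1$, and the subbundles in a quasi-compact family have degree bounded above. After enough repetitions the right side is therefore zero.

Duality commutes with the $\bR_i$ on the orbit and preserves conditions (2) and (3). Condition (1) for the dual follows from Lemma~\ref{lem:cusp}(1).
\end{proof}

\section{The matrices of the Hecke operators}\label{sec:matrix}

In this section the base field is $\Fq$ and $D\subset\bP^1(\Fq)$. Cusp forms are defined with sums in place of cohomology, and $\bH_x$ sums over the subsheaves with quotient isomorphic to $k_x$. For a function $\phi$ on $\bP^1(\Fq)$ with sum zero, put
\[
\tilde\phi(T)=(1-q)^{b(T)-1}\phi(\Supp T).
\]

\begin{prop}
In the chart $c_d$, the cusp forms are exactly the extensions by zero of the functions $\tilde\phi$. The operators $\bH_x$ preserve cusp forms.
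\end{prop}
\begin{proof}
As in Lemma~\ref{lem:cusp}, a cusp form is supported on $\cM$, and it sums to zero over every line and over $\sigma_L(\bP^1)$ for $\deg L=1$. The lines say that each additional vanishing coordinate multiplies the value by $1-q$. So the form is some $\tilde\phi$. Conversely, $\tilde\phi$ sums to zero over all fibres of the $\pi_i$ by Lemma~\ref{lem:fibres}. The proof of Proposition~\ref{prop:slide} shows that any finitely supported function with this property is a cusp form. The $\bH_x$ preserve this property; for $x=\infty$ use Lemma~\ref{lem:infty}.
\end{proof}

Let $L_j=\Pi^{-3}\omega^j$ and $P'=\bigoplus L_j$. The chart $\beta=\Pi^{-3}\Phi^{-1}\Pi^3$ of $\Bun^{-2}$ sends $T$ to the extension of $T$ by $P'$ whose $n$ components are all non-zero. Any two of our charts differ by an automorphism of $\cM$ that preserves $b$ and covers an automorphism of $\bP^1$. So the proposition also holds for $\alpha$ and $\beta$. For $z\in\Fq$ and $\phi=1_z-1_\infty$, we define $F_z^{-1}=\alpha_!\tilde\phi$ and $F_z^{-2}=\beta_!\tilde\phi$.

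\begin{lemma}\label{lem:sum}
For $\cE\in\Bun^{-2}(\Fq)$ we have $\sum_{\iota\colon P'\hookrightarrow\cE}\tilde\phi(\coker\iota)=(q-1)^n(\beta_!\tilde\phi)(\cE)$.
\end{lemma}
\begin{proof}
We have $\langle L_j,\cE\rangle=1$. If $\cE=\beta(T)$, each $\Hom(L_j,\cE)$ has dimension one, and there are $(q-1)^n$ injections, all with cokernel $T$.

Suppose $\cE$ is unstable and some $\iota$ exists. Then a component of the extension class vanishes, so some $L_j$ is a direct summand of $\cE$. For degree reasons not all of them are. Choose $j$ so that $L_{j+1}$ is a summand and $L_j$ is not. By Serre duality $\Ext^1(L_j,\cE)\ne0$, so $\dim\Hom(L_j,\cE)\ge2$.

Group the injections according to their components other than the $j$-th, and let $\cG$ be the cokernel of these components. It is an extension of a sheaf of class $\delta$ by $L_j$, so $\dim\Hom(L_j,\cG)\le2$. The injective map $\Hom(L_j,\cE)\to\Hom(L_j,\cG)$ is thus bijective, and we must sum over all injections $L_j\to\cG$. If $\cG$ is a line bundle, the sum is $(q-1)\sum\phi=0$. Otherwise $\cG=L'\oplus T'$ with $T'\ne0$ torsion. Fix the component $L_j\to L'$. Its cokernel $Q$ is non-zero, since $L_j$ is not a summand of $\cE$. As $\Hom(L_j,T')\to\Ext^1(Q,T')$ is onto, the sum over the other component vanishes by the cusp condition.
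\end{proof}

The space $\bigoplus_aH^0(\omega^a(3\vec\infty))$ has the basis $1,\xi,\eta$, with $a\equiv0,2,3$ respectively. So $\Hom(P',P)$ consists of the matrices $M=A+\xi B\Sigma^2+\eta C\Sigma^3$. For $x,y,z\in\bP^1(\Fq)$ put
\begin{equation}\label{eq:N}
N(x,y,z)=\sum_{\det M\ne0}\ \sum_{T\subset T_1\subset\coker M}(1-q)^{b(T)-1},
\end{equation}
where $T\in\cM$ is supported at $z$, $T_1/T\cong k_x$ and $(\coker M)/T_1\cong k_y$. For distinct $x,y,z\in U$, there is one such flag if $\det M$ has these three zeros, and none otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $\bH_x\beta_!\tilde\phi=\alpha_!\tilde\psi$. The kernel of a surjection $P\to k_y$ with a zero component contains some $\omega^j$ and is unstable. The other $(q-1)^{n-1}$ kernels are isomorphic to $\alpha(k_y)$. Together with Lemma~\ref{lem:sum}, this gives
\[
(q-1)^{n-1}\psi(y)=(\bH_y\bH_x\beta_!\tilde\phi)(P)=(q-1)^{-n}\sum_zN(x,y,z)\phi(z).\qedhere
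\]
\end{proof}

\begin{remark}
Let $x,y,z\in U$ be distinct. For $n=2$, the number $N/(q-1)^3$ counts the roots in $\bP^1(\Fq)$ of the quadratic $(X-x)(X-y)(X-z)-X(X-1)(X-t)$. Its discriminant is the polynomial in \cite{Ko}. For $n=3$ we have $\det M=\prod(A_j+C_jX)+B_0B_1B_2X(X-1)$. Up to an additive constant depending only on $q$, the number $N/(q-1)^5$ then counts the points of the curve
\[
s_1s_2s_3=xyz,\qquad(1-s_1)(1-s_2)(1-s_3)=(1-x)(1-y)(1-z).
\]
\end{remark}

\section{Local properties of intermediate extensions}\label{sec:local}

Fix $x\in D$ and put $m=n_x$. We pull $\theta_\lambda$-twisted complexes back to the chart at $x$, with the shift that preserves perversity. For $I\subset\bZ/m$, let $e_G(I)$ be $(-1)^m$ times the Euler characteristic of the stalk of $G$ at the generic point of $\{u_i=0:i\in I\}$. Put
\[
v_G(I)=\sum_{J\subset I}(-1)^{|J|}e_G(J),\qquad v_G=v_G(\bZ/m).
\]

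A \emph{product sheaf} is an external product of simple perverse sheaves on $\bA^1$, each of which is constant, a skyscraper at $0$, or a non-trivial Kummer sheaf. For these three factors, the two values of $v$ are $(1,0)$, $(0,1)$ and $(1,1)$. So for a product sheaf $Z$, the function $v_Z(\cdot)$ is non-negative and not identically zero, and $v_Z=0$ exactly when $Z$ has a constant factor. Every simple twisted perverse sheaf supported over $x$ is a product sheaf, because the torus has finitely many orbits on $\{f=0\}$, with connected stabilizers.

For $i\ne i'$, let $C_{i,i'}$ be restriction to $u_i=0$ followed by $!$-integration along $u_{i'}$. Its stalks are the cohomologies of lines, and it has perverse amplitude $[-1,1]$. The perverse constituents of $C_{i,i'}G$ are product sheaves on $\bA^{m-2}$. Kummer sheaves on $\Gm$ have Euler characteristic zero, so $e_{C_{i,i'}G}(J)=e_G(J\cup\{i,i'\})$. This gives
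\begin{equation}\label{eq:second}
v_{C_{i,i'}G}(J)=v_G(J\cup\{i,i'\})-v_G(J\cup\{i\})-v_G(J\cup\{i'\})+v_G(J).
\end{equation}
For regular unipotent monodromy, stalk computations like the next one are in \cite[\S4]{He}.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item Every perverse $G$ has $v_G\ge0$.
\item If $v_{\cL(V,\lambda)}=0$, then $V$ is tame at $x$ and killed by $\prod_i(g-\lambda_i(g))$.
\item If $(V,\lambda)$ is balanced, then $C_{i,i'}\cL(V,\lambda)=0$ for all $i\neq i'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By additivity and the remarks above, it suffices in (1) to treat $G=\cL(V,\lambda)$. Let $\Psi$ be the perverse sheaf of nearby cycles of $\bigotimes u_i^*\lambda_i^{-1}$ along $f$. The inertia group $\mathcal I$ acts tamely on $\Psi$ \cite{Na}. The full direct image from $\{f\neq0\}$ restricts to $R\Gamma(\mathcal I,V\otimes\Psi)[1]$ on $\{f=0\}$. Taking the lowest perverse cohomology gives
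\begin{equation}\label{eq:psi}
G|_{f=0}=(V\otimes\Psi)^{\mathcal I}[1].
\end{equation}
So we may treat the direct summands of the $\mathcal I$-module $V$ separately. A totally wild summand contributes nothing to \eqref{eq:psi}, and hence contributes its dimension to $v_G$.

Now let $V$ be a tame Jordan block of size $s$ with character $\mu$, regarded as a local system on $\Gm$. Put $I=\{i:\lambda_i=\mu\}$. The sheaf $G$ is a quotient of the extension by zero from the torus. So its constituents are product sheaves, with a non-trivial Kummer factor at every $i\notin I$. This proves (1), and it shows that $C_{i,i'}G=0$ unless $i,i'\in I$. If $I$ is empty, then $v_G=s>0$.

Suppose $I$ is not empty. The sheaf $G$ vanishes where some $u_a$ with $a\notin I$ is zero. Elsewhere we can absorb these coordinates into one $u_i$ with $i\in I$ and untwist. So we may assume that $I=\bZ/m$ and that all characters are trivial. Then \eqref{eq:psi} is, up to shift, the kernel of $(g-1)^s$ on $\Psi$. Here $g$ acts trivially on the cohomology sheaves of $\Psi$, which lie in $m$ consecutive degrees. So the kernel is all of $\Psi$ for $s\ge m$. Passing from size $m$ to size $s>m$ therefore raises $v_G$ by $s-m$, which proves (2).

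In the balanced case $s=m$. The Milnor fibres of $f$ are tori, and their cohomology shows that $\Psi|_{u_i=0}$ is the full direct image of the constant sheaf from the open torus of that hyperplane. Since $R\Gamma_c(\bA^1,R(\Gm\hookrightarrow\bA^1)_*\Lambda)=0$, we obtain (3).
\end{proof}

\section{Construction and perversity of the eigensheaves}\label{sec:standard}

We recall the effect of $\mathrm{mc}_\mu$, for $\mu\ne1$, on an irreducible tame $V$ of rank at least 2 \cite[Chapters 3 and 6]{Ka}, \cite{DR}. The result is irreducible and tame, and $\mathrm{mc}_{\mu^{-1}}$ is the inverse operation. At each finite singular point, the quotient by the inertia invariants is tensored with $\mu$. At $\infty$, write $V=W/W^{\mathcal I}$, where $\dim W$ is the sum of the dimensions of those quotients. The new monodromy at $\infty$ is then $W\otimes\mu^{-1}$ modulo its invariants.

Apply this to $V=\cN^{-1}\otimes E$, for an irreducible balanced pair of rank $r$. Then $\dim W=r+r/n$, the new rank is $r$, and the new monodromy is free with the exponents $\lambda'$ of \eqref{eq:MC}. Thus $\MC_j$ is an involution on the irreducible balanced pairs of rank $r$.

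A \emph{standard sheaf} of rank $r$ is a complex $c_{d!}\cL(E,\lambda)$ for such a pair. On $\cM$, the map $\Pi$ fixes $U$ and renumbers the exponents at $\infty$. So $\alpha_!\cL(E,\lambda)$ is standard too.

\begin{prop}\label{prop:standard}
For an irreducible balanced pair, $\bR_{j-1}c_!\cL(E,\lambda)\cong c_!\cL(\MC_j(E,\lambda))$. Standard sheaves are admissible, cuspidal, clean, and simple perverse.
\end{prop}
\begin{proof}
Put $F=c_!\cL(E,\lambda)$ and $F'=c_!\cL(\MC_j(E,\lambda))$. The twisting on the fibres of $\pi_{j-1}$ is given by $\langle\theta_\lambda,\omega^j\rangle=\mu$.

Suppose $\mu=1$. On $\sigma_j(\bP^1)$, the sheaf $F$ is simple of rank $r\ge2$, with Euler characteristic $(|D|-2)r-\sum r/n_x=0$. So it has no cohomology. On the other fibres it has none by Lemmas~\ref{lem:fibres} and~\ref{lem:local}(3). Hence $\pi_{j-1!}F=0$ and $\bR_{j-1}F\cong F$.

Suppose $\mu\ne1$, and write $\bR=\bR_{j-1}$. In the chart $c$, formula \eqref{eq:w} holds with $\omega^j$ in place of $S_{j-1}$, and
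\[
[\omega^j]-[\omega^{j-1}]=2\sum_ia_{\infty,i}-\sum_x\sum_{i\not\equiv j}a_{x,i}.
\]
So the new twisting is $\theta_{\lambda'}$. Trivializing the twistings on $\sigma_j(\bA^1)$ turns $E$ into $\cN^{-1}\otimes E$, and turns the kernel of $\bR$ into the Kummer sheaf $\mu$ of the difference of the two coordinates. Thus $\bR F$ and $F'$ agree on $U$.

Let $\bar F$ and $\bar F'$ be the intermediate extensions of $F|_U$ and $F'|_U$ to all of $\Bun^{-1}$. As $\bR$ is an exact equivalence, $\bR\bar F\cong\bar F'$. The map $F\to\bar F$ therefore gives a map $\bR F\to\bar F'$. By Lemmas~\ref{lem:fibres} and~\ref{lem:local}(3), $\bR F$ vanishes on the unstable locus, so this map factors through some $\varphi\colon\bR F\to F'$. In the same way we get $\varphi'\colon\bR F'\to F$. Both maps are isomorphisms over $U$, and the endomorphisms of $F$ and $F'$ are scalars. So $\varphi'\circ\bR\varphi$ and $\varphi\circ\bR\varphi'$ are isomorphisms, and hence so is $\varphi$.

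The orbit of $F$ thus consists of standard sheaves of rank $r$, and $F$ is admissible. By Proposition~\ref{prop:slide} and Lemma~\ref{lem:cusp}(1), it is cuspidal and equals $c_*\cL(E,\lambda)$. Hence it equals $\bar F$.
\end{proof}

\section{The Hecke transforms are intermediate extensions}\label{sec:structure}

\begin{lemma}\label{lem:adm}
Let $F$ be standard and let $T$ be a geometric point of $\cM$ not over $\infty$. Then $\bH_TF$ and $\bH'_TF$ are admissible, over the field of definition of $T$.
\end{lemma}
\begin{proof}
The orbit of $\bH_TF$ is the image of the orbit of $F$, so conditions (1) and (3) are inherited. The generic stalks are the cohomologies of one fixed variety with coefficients in pullbacks of standard sheaves of a fixed rank. Stratify this variety so that the $d_a$ are trivial on each stratum, and each stratum maps to $U$, to a single point of $\cM$, or to the unstable locus. By \eqref{eq:psi} the stalks of the coefficients have bounded dimension. On each stratum, the coefficients are therefore built from a bounded number of tensor products of pullbacks, under fixed maps, of tame local systems of bounded rank on $U$ and $\Gm$.

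Such local systems have bounded complexity in the sense of \cite{Sa}. By \cite[\S\S5--7]{Sa}, complexity stays bounded under fixed pullbacks and tensor products, and it bounds the sum of the Betti numbers. This proves (2). The same argument applies to $\bH'_T$.
\end{proof}

We will use the following observation twice. Suppose a functor $C$ of perverse amplitude $[-1,1]$ kills a complex, and let $G$ be a perverse cohomology sheaf of that complex. Then
\begin{equation}\label{eq:middle}
{}^pH^0(CG)=0,
\end{equation}
because no differential of the spectral sequence meets the middle column.

\begin{prop}\label{prop:structure}
Let $F$ be admissible on $\Bun^{-1}$, with $c^*F$ twisted by $\theta_\lambda$. Then each perverse cohomology sheaf of $c^*F$ is $\cL(V,\lambda)$ for a tame local system $V$ on $U$. At each $x\in D$, the operator $\prod_i(g-\lambda_{x,i}(g))$ kills $V$, and $\sum_i\dim V^{x,i}=\rk V$. If all $\lambda_{x,i}$ are trivial, the intermediate extension of $V$ to $\bP^1$ has no cohomology.
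\end{prop}
\begin{proof}
Fix a degree. For $F'$ in the orbit of $F$, let $G$ be the perverse cohomology of $c^*F'$ in that degree, and let $r$ be its generic rank.

\emph{A local inequality.} Work in the chart at $x$. By Proposition~\ref{prop:slide} and Lemma~\ref{lem:cusp}(2), $C_{i,i'}$ kills $c^*F'$. By \eqref{eq:middle}, $C_{i,i'}G$ lives in perverse degrees $\pm1$, so \eqref{eq:second} is at most zero. Hence
\[
v_G(J\cup\{i\})-v_G(J)\le v_G(\{i\})-v_G(\emptyset)=-e_G(\{i\})\qquad(i\notin J).
\]
Adding the indices one at a time and using Lemma~\ref{lem:local}(1), we find
\begin{equation}\label{eq:ineq}
0\le v_G\le r-\sum_{i}e_G(\{i\})=:\Delta_x.
\end{equation}
If $\Delta_x=0$, then equality holds at each step, for every order of the indices. In that case \eqref{eq:second} vanishes identically, so all $C_{i,i'}G$ are zero.

\emph{A global inequality.} Let $\sing(G)\geq0$ be the sum of the Swan conductors of $G$ at all points of $\bP^1$ and of the dimensions of its vanishing cycles at the points of $U$. It is zero exactly when $G|_U$ is a shifted tame local system. Writing $e_{G,x}$ for $e_G$ in the chart at $x$, put
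\[
\nu_j=(|D|-2)r-\sum_xe_{G,x}(\{j\})+\sing(G).
\]
Since $|D|-2=\sum1/n_x$, we have
\begin{equation}\label{eq:sum}
\sum_{j\in\bZ/n}\nu_j=\sum_x\frac n{n_x}\Delta_x+n\sing(G)\ge0.
\end{equation}

\emph{A maximum principle.} We interpret $\nu_j$ by the Grothendieck--Ogg--Shafarevich formula. If the twisting on $\sigma_j(\bP^1)$ is trivial, then $\nu_j=\chi(\bP^1,\sigma_j^*G)$. In this case $\pi_{j-1!}F'=0$, so $H^0(\bP^1,\sigma_j^*G)=0$ by \eqref{eq:middle}. Hence $\nu_j\le0$, and $\bR_{j-1}$ fixes $F'$. If the twisting is non-trivial, then $\bR_{j-1}$ is exact and changes $r$ into $r+\nu_j$.

By admissibility $r$ attains a maximum on the orbit. At a maximum all $\nu_j$ are at most zero, hence zero by \eqref{eq:sum}. So all $\bR_iF'$ are maxima as well. The $\bR_i$ are involutions, so $F$ itself is a maximum. For $F'=F$ we conclude that all $\nu_j$, all $\Delta_x$ and $\sing(G)$ vanish.

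\emph{The intermediate extension.} Now $G|_U=V[1]$ with $V$ a tame local system. Suppose $G$ has a simple quotient $Z$ supported over $x\in D$. It is a product sheaf with a skyscraper factor, say at $i$. As $v_Z\le v_G=0$, it also has a constant factor, say at $i'$. By adjunction, $\Hom(G,Z)$ is a group of maps out of $C_{i,i'}G=0$, which is a contradiction. The dual of $F$ is admissible, so $G$ has no such subobject either. Thus $G=\cL(V,\lambda)$.

The local assertions follow from $\Delta_x=v_G=0$ and Lemma~\ref{lem:local}(2). The last assertion follows from $\nu_j=0$ and $H^0(\bP^1,\sigma_j^*G)=0$.
\end{proof}

\section{The Hecke property}\label{sec:hecke}

Let $T_i=\sigma_i(\infty)$, for $i\in\bZ/n$, be the indecomposable sheaves over $\infty$, and put $\mathbf J=\bH_{T_0}$. By Lemma~\ref{lem:infty} and Proposition~\ref{prop:standard}, $\mathbf J$ is a bijection from the standard sheaves of rank $r$ on $\Bun^d$ to those on $\Bun^{d+1}$. It is given by $\Pi$ and $n-1$ of the operations $\MC_j$.

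\begin{prop}\label{prop:main}
Let $F=\alpha_!\cL(E',\lambda')$ be standard of rank $r$. Then $r=n$ and
\[
\bH F\cong\mathbf JF\boxtimes\cL\big(\MC_{n-1}\cdots\MC_1(E',\lambda')\big).
\]
\end{prop}
\begin{proof}
\emph{Step 1: the slices.} By Lemma~\ref{lem:infty}, or by Lemma~\ref{lem:adm} and Section~\ref{sec:cusp}, every $\bH_TF$ vanishes on the unstable locus. So $\bH F$ is the extension by zero of a complex $\cK$ on $\cM\times\cM$, where the first factor is embedded in $\Bun^0$ by $c_0$.

Applying $\rho$ and rotating turns an exact sequence $\cE'\to\cE\to T$ of semistable sheaves into an exact sequence $c(T)\to\rho\cE'\to\rho\cE$ of the same kind. This is an automorphism of the stack of such sequences. By \eqref{eq:rho}, $\rho$ transports $F$ to $c_{0!}\cL(E',\lambda')$. Therefore
\begin{equation}\label{eq:slices}
\cK|_{\cM\times T}=c_0^*\bH_TF[1],\qquad
\cK|_{\cE\times\cM}=c^*\bH'_{\rho\cE}\,c_{0!}\cL(E',\lambda')[1].
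\end{equation}
The automorphism $\rho c_0$ of $\cM$ preserves the locus $U$ of simple sheaves. It fixes $\bigoplus S_i$, because $c_0(\bigoplus S_i)=P$, and so it permutes the $T_i$.

Consequently the following hold for the slices in both directions.
\begin{enumerate}
\item[(a)] The perverse cohomology sheaves of every slice are intermediate extensions of local systems on $U$.
\item[(b)] Slices at geometric points of $U$ satisfy the conclusions of Proposition~\ref{prop:structure}.
\item[(c)] The slice at $T_i$ restricts on $U$ to an irreducible local system of rank $r$, in degree $-2$.
\end{enumerate}
Away from $\infty$ we have used Lemma~\ref{lem:adm} and Proposition~\ref{prop:structure}. Over $\infty$ we have used Lemma~\ref{lem:infty} and Proposition~\ref{prop:standard}.

\emph{Step 2: the rank.} Take a slice at a geometric point of $U$, and let $V_b$ be the local system of its perverse cohomology in degree $b$. The stalk of the slice at $T_i$ has cohomology $V_b^{\infty,i}$ in degree $b-1$. By (c) for the other direction, this stalk has dimension $r$ and lies in degree $-2$. Since $\rk V_b=\sum_i\dim V_b^{\infty,i}$, we get $V_b=0$ for $b\ne-1$, and $\rk V_{-1}=nr$.

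\emph{Step 3: the restriction to $U\times U$.} By Step 2, $\cK[-2]$ is a sheaf on $U\times U$. Using the two generic slices, we see that it is lisse on $(U\times U')\cup(U'\times U)$ for some dense open $U'\subset U$. By purity of the branch locus, it extends from there to a local system $\cV$ of rank $nr$ on $U\times U$. The adjunction map $\cK[-2]\to\cV$ is, on each slice, a generically bijective map of local systems. So it is an isomorphism.

By (b), $\cV$ is tame along the boundary of $U\times U$ in $\bP^1\times\bP^1$. It is thus a representation of the product of the two tame fundamental groups \cite[\S5]{Or}, and it has a simple subobject $V_1\boxtimes V_2$. By (b), some eigenspace $V_1^{\infty,i}$ is non-zero. The corresponding eigenspace of $\cV$ is the generic stalk of $\cK[-2]$ on $T_i\times U$. By (c) it is irreducible of rank $r$, and it contains $V_1^{\infty,i}\otimes V_2$. So $\rk V_2=r$, and symmetrically $\rk V_1=r$. Hence $r^2\le nr$. As $r$ is a multiple of $n_\infty=n$, we get $r=n$ and $\cV=V_1\boxtimes V_2$.

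\emph{Step 4: the boundary.} Let $\cL_1,\cL_2$ be the twisted intermediate extensions of $V_1[1],V_2[1]$. By (a), the stalks of $\cK$ on $\cE\times U$ lie in the same degrees as $(\cL_1)_{\cE}[1]$. By (a) again, the perverse cohomology of $\cK|_{\cE\times\cM}$ lies in the degrees of $(\cL_1)_\cE$, and it consists of intermediate extensions. Adding the strict support conditions in the two variables shows that the restriction of $\cK$ to the complement of $U\times U$ lies in ${}^pD^{\le-1}$.

The $!$-restriction of $\cL_1\boxtimes\cL_2$ to that complement lies in ${}^pD^{\ge1}$. So the isomorphism of Step 3 extends to a map $\cK\to\cL_1\boxtimes\cL_2$. A map between complexes with property (a) is an isomorphism as soon as it is one over $U$. Applying this first to the slices $\cM\times y$ with $y\in U$, and then to all slices $\cE\times\cM$, gives $\cK\cong\cL_1\boxtimes\cL_2$.

\emph{Step 5: the factors.} The first formula of \eqref{eq:slices}, at $T=T_0$, gives $c_{0!}\cL_1\cong\mathbf JF$. In the second, take $\rho\cE=T_{-1}$. Lemma~\ref{lem:infty} gives $c_!\cL_2\cong\bR_{n-2}\cdots\bR_0\,c_!\cL(E',\lambda')$, and Proposition~\ref{prop:standard} finishes the proof.
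\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Define $\Aut_E^{-1}$ as in the statement and put $\Aut_E^d=\mathbf J^{d+1}\Aut_E^{-1}$. These are standard sheaves, so they are simple, perverse, cuspidal and clean. Proposition~\ref{prop:main} gives $\rk E=n$ and the Hecke property for $d=-1$.

Transported by powers of $\Pi$, the proposition applies to every standard sheaf on every component. As $\mathbf J$ preserves the twisting, we get $\bH\Aut_E^d\cong\Aut_E^{d+1}\boxtimes\cL(E_d,\lambda)$ for some local systems $E_d$ on $U$. Over $U$, the operator $\bH$ commutes with $\mathbf J$. Hence $E_{d+1}\cong E_d$, and all $E_d$ are isomorphic to $E$.
\end{proof}

\section{The unipotent case}\label{sec:unip}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $E$ have rank $r$ and set of punctures $D$, and let $d_{x,i}$ be the number of its Jordan blocks at $x$ of size at least $i$. For a local system $V$ on $\bP^1\setminus D$, write $\bar V$ for its underived direct image to $\bP^1$. Since $E$ is irreducible and non-trivial,
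\[
\mathrm{rig}(E)=(2-|D|)r^2+\sum_{x,i}d_{x,i}^2\le r\Big((2-|D|)r+\sum_xd_{x,1}\Big)=r\,\chi(\bP^1,\bar E)\le0.
\]
Equality forces all blocks at $x$ to have one size $n_x$, with $\sum(1-1/n_x)=2$. So $E$ is balanced with trivial exponents for one row of the table. All $\MC_j$ are then the identity and $\mathbf J$ acts as $\Pi_!$. Theorem~\ref{thm:C} gives everything except the converse.

Let $F$ be an untwisted cuspidal complex. We may assume $d=-1$. Put $G=\Pi^*c^*F$. By Lemma~\ref{lem:cusp}, applied with $L=\Pi\omega^j$, the complex $G$ has no compactly supported cohomology on lines or on the $\sigma_j(\bP^1)$. By Lemma~\ref{lem:fibres}, all $\pi_{i!}$ kill $c_!G$, so $c_!G$ is admissible. By Proposition~\ref{prop:structure}, each perverse cohomology sheaf of $G$, and hence of $c^*F$, is $\cL(V)$, where $V$ is balanced with trivial exponents and $\bar V$ has no cohomology.

Let $V_1\subset V$ be irreducible. It is non-trivial, so $\chi(\bP^1,\bar V_1)\le0$. Its Jordan blocks at $x$ have size at most $n_x$, so $\chi(\bP^1,\bar V_1)\ge0$, with equality only if they all have size $n_x$. Hence $V_1$ is balanced, and $\mathrm{rig}(V_1)=0$. Free modules over $\Lambda[g]/(g-1)^{n_x}$ are injective, so $V_1\subset V$ splits over each inertia group. By \eqref{eq:psi}, the sequence
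\[
0\to\cL(V_1)\to\cL(V)\to\cL(V/V_1)\to0
\]
is exact, and $V/V_1$ has the same two properties as $V$. We conclude by induction on the rank, since $F=c_!c^*F$.
\end{proof}

\begin{remark}
Suppose that $E$ and the points of $D$ in Theorem~\ref{thm:B} are defined over a field $k_0$ with algebraic closure $k$. Both sides of the Hecke isomorphism are then defined over $k_0$ and geometrically simple. So they differ by a rank one local system on $\operatorname{Spec}k_0$, which can be absorbed into the $\Aut_E^d$ with $d\ne-1$. For $k_0=\Fq$ and $n=2$, this gives the eigensheaf theorem of \cite{B} without its purity hypothesis.
\end{remark}

\end{document}
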